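\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title[Entrywise preservers of sign regularity: a short proof]
{Entrywise preservers of sign regularity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belton, Guillot, Khare, and Putinar determined the functions that, acting entrywise, preserve total positivity or total non-negativity in a given dimension. Choudhury and Yadav extended this to sign regular and strictly sign regular matrices, with the sign pattern either prescribed or free. We give short, self-contained proofs of all four of their main theorems. For $3\times3$ matrices, Bernoulli's inequality compares the determinant of an entrywise power with the original determinant, so no counting of zeros is needed. In larger sizes, one rank two matrix with a perturbed corner entry excludes the nonlinear powers for every sign pattern.
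\end{abstract}

\subjclass[2020]{15B48 (primary); 15A15, 39B62 (secondary)}
\keywords{Sign regularity, total positivity, entrywise preserver, Hadamard power, Bernoulli's inequality}
\maketitle
\tableofcontents

\section{Introduction and main results}

This paper gives a short route to the classification of the entrywise maps that preserve sign regularity. A real matrix is \emph{sign regular} (SR) if no two of its minors of the same order have opposite signs, and \emph{strictly sign regular} (SSR) if in addition no minor vanishes. The best known examples are the \emph{totally non-negative} and \emph{totally positive} matrices, whose minors are all non-negative and all positive, respectively. Sign regularity arose in Schoenberg's work on variation diminution \cite{S30}; for the general theory see \cite{Ando87,GK,Pinkus}.

Entrywise preservers were first studied for positive semidefinite matrices, by Schur \cite{Schur}, Schoenberg \cite{S42}, and Rudin \cite{Rudin}, and FitzGerald--Horn \cite{FH} found the powers that are admissible in each dimension. For totally positive matrices, every power $\alpha\geq1$ is admissible in size $3\times3$ \cite{FJ07,JW}, whereas no power $\alpha>1$ is admissible in size $4\times4$ \cite{FJS}. From these facts Belton--Guillot--Khare--Putinar \cite{BGKP} obtained all entrywise preservers of total positivity and total non-negativity. Choudhury--Yadav \cite{CY} then solved the problem for SR and SSR matrices. Theorems~\ref{A}--\ref{D} below are their results, with the same lettering; our contribution is the proof. We first fix notation.

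\begin{defn}
Throughout, $m,n$ are positive integers and $d:=\min\{m,n\}$.
\begin{itemize}
\item[(i)] A \emph{sign pattern} is a tuple $\epsilon=(\epsilon_1,\ldots,\epsilon_d)\in\{\pm1\}^d$. A matrix of size at most $m\times n$ is SR$(\epsilon)$ if $\epsilon_k\Delta\geq0$ for all $k$ and all of its $k\times k$ minors $\Delta$. It is SSR$(\epsilon)$ if all these inequalities are strict.
\item[(ii)] For $A=(a_{ij})$ we write $f[A]:=(f(a_{ij}))$ and $A^{\circ\alpha}:=(a_{ij}^\alpha)$, with the convention $0^0=1$.
\item[(iii)] A function $f$ \emph{preserves} a set of matrices if $A\mapsto f[A]$ maps the set into itself.
\end{itemize}
\end{defn}

In the first two theorems the sign pattern is prescribed.

\begin{utheorem}\label{A}
Fix a sign pattern $\epsilon$ with $\epsilon_1=1$. For $f:[0,\infty)\to\mathbb R$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $f$ preserves the $m\times n$ SR$(\epsilon)$ matrices.
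\item[(2)] $f$ preserves the $d\times d$ SR$(\epsilon)$ matrices.
\item[(3)] If $d=1$, then $f\geq0$. If $d\geq2$, then $f$ is a non-negative multiple of one of the following:
\begin{itemize}
\item[(a)] for $d=2$: $\sgn x$, or $x^\alpha$ with $\alpha\geq0$;
\item[(b)] for $d=3$ and $\epsilon_2=\epsilon_3$: $x^\alpha$ with $\alpha=0$ or $\alpha\geq1$;
\item[(c)] for $d=3$ and $\epsilon_2\neq\epsilon_3$: $\sgn x$, or $x^\alpha$ with $0\leq\alpha\leq1$;
\item[(d)] for $d\geq4$: $1$ or $x$, and also $\sgn x$ when $\epsilon_2\neq\epsilon_3$.
\end{itemize}
\end{itemize}
\end{utheorem}

\begin{utheorem}\label{B}
Fix a sign pattern $\epsilon$ with $\epsilon_1=1$. For $f:(0,\infty)\to\mathbb R$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $f$ preserves the $m\times n$ SSR$(\epsilon)$ matrices.
\item[(2)] $f$ preserves the $d\times d$ SSR$(\epsilon)$ matrices.
\item[(3)] If $d=1$, then $f>0$. If $d\geq2$, then $f(x)=cx^\alpha$ with $c,\alpha>0$, where moreover
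\begin{itemize}
\item[(a)] for $d=3$: $\alpha\geq1$ if $\epsilon_2=\epsilon_3$, and $\alpha\leq1$ if $\epsilon_2\neq\epsilon_3$;
\item[(b)] for $d\geq4$: $\alpha=1$.
\end{itemize}
\end{itemize}
\end{utheorem}

\begin{rem}
The patterns with $\epsilon_1=-1$ are covered as well. Indeed, $g$ is a preserver for $\epsilon$ exactly when $x\mapsto-g(-x)$ is a preserver for the pattern $((-1)^k\epsilon_k)_k$.
\end{rem}

In the other two theorems, $f[A]$ may have a different sign pattern from $A$.

\begin{utheorem}\label{C}
A function $f:\mathbb R\to\mathbb R$ preserves the $m\times n$ SR matrices if and only if it satisfies the relevant condition below.
\begin{itemize}
\item[(a)] For $m=n=1$: no condition.
\item[(b)] For $m=n=2$, or $m\neq n$ and $d=1$: on each of $[0,\infty)$ and $(-\infty,0]$, either $f\geq0$ throughout or $f\leq0$ throughout.
\item[(c)] For $m=n=3$, or $m\neq n$ and $d=2$: either $f$ is constant, or $f(0)=0$ and $f(x)=c_\pm|x|^{\alpha_\pm}$ for $\pm x>0$, with $c_\pm\in\mathbb R$ and $\alpha_\pm\geq0$.
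\item[(d)] For $m=n\geq4$, or $m\neq n$ and $d\geq3$: either $f$ is constant, or $f(x)=c_\pm|x|$ for $\pm x\geq0$, with $c_\pm\in\mathbb R$.
\end{itemize}
\end{utheorem}

\begin{utheorem}\label{D}
Let $(m,n)\neq(2,2)$. A function $f:\mathbb R\setminus\{0\}\to\mathbb R$ preserves the $m\times n$ SSR matrices if and only if it satisfies the relevant condition below.
\begin{itemize}
\item[(a)] For $m=n=1$: $f$ has no zeros.
\item[(b)] For $m\neq n$ and $d=1$: on each of $(0,\infty)$ and $(-\infty,0)$, either $f>0$ throughout or $f<0$ throughout.
\item[(c)] For $d=2$: $f(x)=c_\pm|x|^{\alpha_\pm}$ for $\pm x>0$, with $c_\pm,\alpha_\pm\in\mathbb R\setminus\{0\}$.
\item[(d)] For $d\geq3$: $f(x)=c_\pm|x|$ for $\pm x>0$, with $c_\pm\in\mathbb R\setminus\{0\}$.
\end{itemize}
\end{utheorem}

Our proof is simpler than the earlier ones in four places.

First, the $3\times3$ case is handled in \cite{FJS,CY} by Descartes' rule of signs for exponential polynomials. The recent paper \cite{FMS}, on totally positive matrices, uses the same rule and also a monotonicity lemma proved by majorization. All three normalize the first row and column. We normalize the \emph{middle} row and column, and then Bernoulli's inequality finishes the proof (Proposition~\ref{bernoulli}). We are not aware of an earlier appearance of the resulting determinant inequality.

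Second, nine test matrices or families are used in \cite{CY} to rule out exponents: four for prescribed patterns with $d\geq4$, and five for free patterns. One family and one computation (Lemma~\ref{test}) replace them all. For a prescribed pattern, the family forces $\epsilon_3\epsilon_4(\alpha-1)\geq0$. Reversing the columns changes the sign of $\epsilon_3\epsilon_4$ without changing the preservers, and so $\alpha=1$.

Third, the signum function is treated as a limit of powers, and no enumeration of zero patterns is required (Proposition~\ref{signum}).

Fourth, in all four theorems the reduction to powers comes from one functional inequality (Lemma~\ref{power}). Neither Ostrowski's theorem on mid-convex functions nor the bordering theorem of \cite{CYb} is needed.

We use without proof only textbook facts. The main ones are the Cauchy--Binet formula, the linearity of monotone additive functions on $\mathbb R$, and the total positivity of the Vandermonde matrices $(x_j^{i-1})$ with $0<x_1<x_2<\cdots$.

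\subsection*{Organization of the paper}
Section~\ref{Sfixed} treats the powers and the signum function first, and then derives Theorems~\ref{A} and~\ref{B}. Section~\ref{Sfree} applies the same lemmas to prove Theorems~\ref{C} and~\ref{D}.

\section{Entrywise preservers for a prescribed sign pattern}\label{Sfixed}

In this section $\epsilon_1=1$. We start with some elementary observations, which are also used in \cite{CY}.

\begin{rem}\label{basic}
Let $A$ have non-negative entries.
\begin{itemize}
\item[(i)] Multiplying rows and columns of $A$ by positive numbers does not change the sign of any minor of $A$ or of $A^{\circ\alpha}$.
\item[(ii)] For $\alpha>0$, corresponding $2\times2$ minors of $A$ and $A^{\circ\alpha}$ have the same sign. For $\alpha<0$ and positive entries, they have opposite signs.
\item[(iii)] If we \emph{pad} a matrix by repeating its last row and its last column, every new minor is zero or is a minor of the original matrix. Hence a preserver of the $m\times n$ SR$(\epsilon)$ matrices, or of the $m\times n$ SR matrices, also preserves the corresponding class in each smaller size.
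\item[(iv)] Reversing the order of the columns commutes with $f[-]$ and multiplies the $k\times k$ minors by $(-1)^{\lfloor k/2\rfloor}$. So, in both the weak and the strict setting, $\epsilon$ has the same preservers as
\[
\epsilon':=(\epsilon_1,-\epsilon_2,-\epsilon_3,\epsilon_4,\ldots).
\]
Since $\epsilon_2'\epsilon_3'=\epsilon_2\epsilon_3$, we may assume $\epsilon_2=1$ when proving a statement in which only $\epsilon_2\epsilon_3$ matters.
\end{itemize}
\end{rem}

We also need a classical approximation theorem (see \cite{GK,Ando87}). Its standard proof is included for completeness.

\begin{theorem}[Gantmacher--Krein]\label{density}
Every $m\times n$ SR$(\epsilon)$ matrix is a limit of SSR$(\epsilon)$ matrices.
\end{theorem}

\begin{proof}
For $0<q<1$, the matrix $G_k=(q^{(i-j)^2})_{i,j=1}^k$ is a rescaled Vandermonde matrix with nodes $q^{-2j}$. So it is totally positive, and it tends to the identity as $q\to0$. Let $A$ be SR$(\epsilon)$ of rank $r$. Then $G_mAG_n$ has rank $r$, and by Cauchy--Binet its minors of each order $k\leq r$ have the strict sign $\epsilon_k$. If $r=d$ we are done. Otherwise add $\epsilon_r\epsilon_{r+1}\delta$ to its $(1,1)$ entry, where $\delta>0$ is small and $\epsilon_0:=1$. Minors of order at most $r$ keep their signs. Those of order $r+1$ acquire the sign $\epsilon_{r+1}$ if they involve this entry, and stay zero if not. We obtain an SR$(\epsilon)$ matrix of rank $r+1$ as close to $A$ as we wish, and we repeat.
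\end{proof}

\subsection{Entrywise powers and the signum function}

The $3\times3$ case rests on the following inequality.

\begin{prop}\label{bernoulli}
Let $A$ be a $3\times3$ matrix with positive entries and non-negative $2\times2$ minors, scaled so that its middle row and middle column consist of ones. Then
\[
\det A^{\circ\alpha}\geq\alpha^2\det A\quad(\alpha\geq1),\qquad
\det A^{\circ\alpha}\leq\alpha^2\det A\quad(0<\alpha\leq1).
\]
\end{prop}

\begin{proof}
Write
\[
A=\begin{pmatrix}p&1&q\\1&1&1\\r&1&s\end{pmatrix}.
\]
The four contiguous $2\times2$ minors give $p,s\geq1\geq q,r$. Subtracting the middle row of $A^{\circ\alpha}$ from the other two, we find
\[
\det A^{\circ\alpha}=(p^\alpha-1)(s^\alpha-1)-(1-q^\alpha)(1-r^\alpha),
\]
and all four factors are non-negative. For $\alpha\geq1$, Bernoulli's inequality $x^\alpha-1\geq\alpha(x-1)$, valid for all $x>0$, shows that the first product is at least $\alpha^2(p-1)(s-1)$ and that the second is at most $\alpha^2(1-q)(1-r)$. For $0<\alpha\leq1$, Bernoulli's inequality is reversed, and so are both bounds.
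\end{proof}

\begin{cor}\label{three}
Suppose that $\epsilon_2=\epsilon_3$ and $\alpha\geq1$, or that $\epsilon_2\neq\epsilon_3$ and $0<\alpha\leq1$. Then $x^\alpha$ preserves both the $3\times3$ SSR$(\epsilon)$ matrices and the $3\times3$ SR$(\epsilon)$ matrices.
\end{cor}

\begin{proof}
Take $\epsilon_2=1$. The strict case follows from Proposition~\ref{bernoulli} and Remark~\ref{basic}(i),(ii). The weak case follows by Theorem~\ref{density} and continuity.
\end{proof}

Next we let $\alpha$ tend to $0$. The proof below uses that a nonsingular SR matrix can have zeros only in special positions. Results of this type are well known (see for instance \cite{Pena}), and we prove the one we need directly.

\begin{prop}\label{signum}
If $d=2$, or if $d\geq3$ and $\epsilon_2\neq\epsilon_3$, then $\sgn$ preserves the $m\times n$ SR$(\epsilon)$ matrices.
\end{prop}

\begin{proof}
Take $\epsilon_2=1$ and let $A$ be SR$(\epsilon)$. The $0$--$1$ matrix $\sgn[A]$ equals $\lim_{\alpha\to0^+}A^{\circ\alpha}$. So its $2\times2$ minors are non-negative, and by Corollary~\ref{three} its $3\times3$ minors are non-positive. It remains to show that its rank is at most $3$. Suppose instead that it has a nonsingular $4\times4$ submatrix $S=(s_{ij})$.

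Some permutation $\sigma$ satisfies $\prod_i s_{i\sigma(i)}=1$. Undoing an inversion of $\sigma$ cannot decrease this product, because the $2\times2$ minors are non-negative. Hence all $s_{ii}=1$.

Suppose $s_{24}=0$. Then $s_{14}s_{22}\leq s_{12}s_{24}$ gives $s_{14}=0$. For $j<l\leq3$, the minor on rows $1,2,4$ and columns $j,l,4$ therefore equals the minor on rows $1,2$ and columns $j,l$. The former is non-positive and the latter non-negative, so both vanish. The first two rows of $S$ are thus dependent, which is false. So $s_{24}=1$, and reversing both the rows and the columns gives $s_{31}=1$. Finally,
\[
s_{21}s_{32}\geq s_{22}s_{31}=1,\qquad s_{23}s_{34}\geq s_{24}s_{33}=1.
\]
So the second and third rows of $S$ both consist of ones, a contradiction.
\end{proof}

We turn to the test matrices that exclude exponents. Entrywise powers of the rank two matrices $(1+t\,x_iy_j)$ for small $t$ go back to \cite{FH} (see also \cite{Jain}), and other perturbations of the all-ones matrix are expanded in $t$ in \cite{FJS,CY}. We alter one corner of such a rank two matrix, as in the proof of Theorem~\ref{density}. For $0<|t|<\frac1{10}$ and $\eta=\pm\frac12$, put
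\[
T=T(t,\eta):=\begin{pmatrix}
1&1&1&1\\
1&1+t&1+2t&1+3t\\
1&1+2t&1+4t&1+6t\\
1&1+3t&1+6t&1+(9+\eta)t
\end{pmatrix}.
\]
Number its rows and columns $0,1,2,3$. Let $U$ and $V$ be the submatrices on rows $0,1,3$, with columns $0,1,2$ and $0,1,3$, respectively.

\begin{lemma}\label{test}
The entries of $T$ are positive, its $2\times2$ minors have the strict sign of $t$, and its $3\times3$ minors are zero or have the sign of $\eta$. Also $\det T=\det U=0$. For each fixed $\alpha\in\mathbb R$, as $t\to0$,
\begin{gather}
\det T^{\circ\alpha}=2\alpha^3(\alpha-1)\eta\,t^4+O(t^5),\label{eT}\\
\det U^{\circ\alpha}=6\alpha^2(\alpha-1)\,t^3+O(t^4),\qquad
\det V^{\circ\alpha}=\alpha^2\eta\,t^2+O(t^3).\label{eUV}
\end{gather}
\end{lemma}

\begin{proof}
The entries are positive because $|t|<\frac1{10}$. The matrix $(1+ijt)_{i,j=0}^3$ has rank two, and its minor on rows $i<k$ and columns $j<l$ is $(k-i)(l-j)t$. We obtain $T$ by adding $\eta t$ to the last entry. This changes a $2\times2$ minor by $0$ or by $\eta t(1+ijt)$ with $i,j\leq2$, hence by less than $|t|$. A $3\times3$ minor stays zero if it avoids the last entry, and otherwise becomes $\eta(k-i)(l-j)t^2$. The rank of $T$ is at most $3$. This proves the first two sentences.

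Let $g(x):=(1+x)^\alpha-1=\alpha x+\beta x^2+O(x^3)$, where $\beta=\alpha(\alpha-1)/2$. In $T^{\circ\alpha}$, subtract row $0$ from the other rows, and then column $0$ from the other columns. Next subtract $i$ times row $1$ from row $i$ for $i=2,3$, and do the same with the columns. Only multiples of rows and columns $0,1$ are subtracted, so the three determinants in question do not change. Since $g(it)-i\,g(t)=O(t^2)$ and
\[
g(ijt)-i\,g(jt)-j\,g(it)+ij\,g(t)=i(i-1)j(j-1)\beta t^2+O(t^3),
\]
the resulting matrix is
\[
\begin{pmatrix}
1&0&0&0\\
0&\alpha t+O(t^2)&O(t^2)&O(t^2)\\
0&O(t^2)&4\beta t^2+O(t^3)&O(t^2)\\
0&O(t^2)&12\beta t^2+O(t^3)&\alpha\eta t+O(t^2)
\end{pmatrix}.
\]
In each of the three determinants, the product of the diagonal entries gives the stated main term, and all other products have higher order.
\end{proof}

\subsection{Arbitrary entrywise preservers}

We now show that preservers are powers on $(0,\infty)$. Extracting a multiplicative equation from $2\times2$ minors is the method of \cite{BGKP}, and working at a point of continuity is an idea from the proof of Theorem~\ref{D} in \cite{CY}. The following formulation serves all four theorems.

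\begin{lemma}\label{power}
Suppose $f:(0,\infty)\to[0,\infty)$ satisfies
\begin{equation}\label{ineq}
f(x)f(y)\geq f(u)f(v)\qquad\text{whenever }xy>uv.
\end{equation}
Then $f(x)=cx^\alpha$ for some $c,\alpha\geq0$.
\end{lemma}

\begin{proof}
Taking $x=y$ and $u=v$ shows that $f$ is non-decreasing, so it is continuous at some point $p$. Given $u,v>0$, put $y=uv/p$. As $x$ tends to $p$ from above and from below, \eqref{ineq} yields the two inequalities that make up $f(p)f(uv/p)=f(u)f(v)$. Thus $h(x):=f(px)$ satisfies $h(1)h(uv)=h(u)h(v)$. If $h(1)=0$, then $u=v$ gives $h\equiv0$. Otherwise $v=1/u$ gives $h>0$. In that case $s\mapsto\log(h(e^s)/h(1))$ is additive and non-decreasing, so it equals $\alpha s$ for some $\alpha\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Condition (2) is the case $m=n=d$ of (1), and (3) involves only $d$ and $\epsilon$. So it is enough to prove (1)$\iff$(3). This is clear for $d=1$. Let $d\geq2$ and $\epsilon_2=1$.

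Assume (3). The functions $1$ and $x$ are always preservers. The other listed functions are preservers by Remark~\ref{basic}(ii), Corollary~\ref{three}, and Proposition~\ref{signum}.

Assume (1). By padding, $f$ preserves the SR$(\epsilon)$ matrices of every smaller size. Sizes $1\times1$ and $2\times2$ show that $f\geq0$ and that $f(x)f(y)\geq f(u)f(v)$ for all $x,y,u,v\geq0$ with $xy\geq uv$. Equality must hold when $xy=uv$, so $f(x)f(0)=f(0)^2$ for all $x$. Constant functions appear in (3), so by Lemma~\ref{power} we may suppose that
\[
f(0)=0,\qquad f(x)=cx^\alpha\quad(x>0),\qquad\text{with }c>0,\ \alpha\geq0.
\]
Here $\alpha=0$ corresponds to $f=c\sgn$. This settles $d=2$.

For $d\geq3$ we use a rescaled test matrix from \cite{BGKP}:
\begin{equation}\label{eB}
B:=\begin{pmatrix}1&1&0\\1&2&1\\0&1&1\end{pmatrix},\qquad
\det f[B]=c^3(2^\alpha-2).
\end{equation}
It is singular with non-negative $2\times2$ minors, so it is SR$(\epsilon)$ for either value of $\epsilon_3$. Therefore $\epsilon_3(\alpha-1)\geq0$. This settles $d=3$, and it excludes $c\sgn$ for all $d\geq3$ when $\epsilon_3=\epsilon_2$.

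Finally, let $d\geq4$ and $\alpha>0$. By Lemma~\ref{test}, for small $t>0$ the matrix $T(t,\epsilon_3/2)$ is SR$(\epsilon)$ and the matrix $T(-t,-\epsilon_3/2)$ is SR$(\epsilon')$. By Remark~\ref{basic}(iv), $f$ preserves both classes. As $\epsilon_4'=\epsilon_4$, the expansion \eqref{eT} gives both $\epsilon_3\epsilon_4(\alpha-1)\geq0$ and $-\epsilon_3\epsilon_4(\alpha-1)\geq0$. Hence $\alpha=1$.
\end{proof}

Padding is not available for SSR matrices. The only substitute we need concerns $2\times2$ blocks; it is a special case of the bordering theorem in \cite{CYb}, and has a quick direct proof.

\begin{lemma}\label{embed}
Let $d\geq2$ and $\epsilon_1=\epsilon_2=1$. Every totally positive $2\times2$ matrix is the upper left block of an $m\times n$ SSR$(\epsilon)$ matrix.
\end{lemma}

\begin{proof}
Up to row and column scaling, such a block is determined by the ratio $\rho=a_{11}a_{22}/(a_{12}a_{21})>1$. So we need only attain every $\rho>1$. Applying Theorem~\ref{density} to the padded $2\times2$ identity matrix gives SSR$(\epsilon)$ matrices with arbitrarily large $\rho$. Add $s\geq0$ times the first column of such a matrix to its second column. Each minor either is unchanged or gains $s$ times a minor of the same order, so the matrix stays SSR$(\epsilon)$. The ratio $\rho$ varies continuously with $s$ and tends to $1$ as $s\to\infty$.
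\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
As before, it is enough to prove (1)$\iff$(3) for $d\geq2$ and $\epsilon_2=1$. Remark~\ref{basic}(ii) and Corollary~\ref{three} give (3)$\implies$(1).

Assume (1). By Lemma~\ref{embed}, $f$ is positive and satisfies \eqref{ineq} with strict inequality. By Lemma~\ref{power}, $f(x)=cx^\alpha$, and strictness forces $c,\alpha>0$. This function extends continuously to $[0,\infty)$, so by Theorem~\ref{density} it preserves the $m\times n$ SR$(\epsilon)$ matrices. Theorem~\ref{A} now gives the restrictions on $\alpha$.
\end{proof}

\section{Entrywise preservers when the sign pattern may vary}\label{Sfree}

After transposing, we assume $m\leq n$. The entries of an SR matrix are all non-negative or all non-positive, and the classes of SR and SSR matrices are invariant under $A\mapsto-A$. So $f$ preserves one of these classes exactly when both $f(x)$ and $f(-x)$ map its members with non-negative entries into the class. We can therefore study the two half-lines separately, and we write the arguments for the right one.

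If $n\geq2$, any two points of the half-line (closed for SR, open for SSR) occur in the first row of a matrix in the class. For SR this follows by padding, and for SSR by scaling the columns of a Vandermonde matrix. So a preserver has constant sign on the half-line, weakly for SR and strictly for SSR. This proves necessity in part (b) of both theorems. In parts (a) and (b) only the signs of the entries are constrained, so the remaining assertions there are clear.

In parts (c) and (d) we have $m\geq2$ and $n\geq3$. The listed functions are preservers. This is clear in part (d). In part (c) it follows from Remark~\ref{basic}(ii), with a limit $\alpha\to0^+$ for the signum function; the only case with a larger minor is size $3\times3$ in Theorem~\ref{C}, where there is just one such minor and its sign is free. It remains to prove necessity. Replacing $f$ by $-f$ if needed, we assume that $f\geq0$ on the right half-line, and that $f>0$ there in the strict case. The $2\times3$ test matrices below are variants of those in \cite{CY}.

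\begin{lemma}\label{opposite}
For each real $\alpha\neq0,1$ there is a $3\times4$ SR matrix $A$ with positive entries such that $A^{\circ\alpha}$ has both a positive and a negative $3\times3$ minor.
\end{lemma}

\begin{proof}
Take rows $0,1,3$ of $T(t,\eta)$, with $t>0$ small and $\eta(\alpha-1)<0$, and apply \eqref{eUV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By padding, $f$ preserves the $2\times3$ SR matrices. Consider the SR matrices
\[
\begin{pmatrix}0&x&0\\0&0&0\end{pmatrix}\quad(x\in\mathbb R),\qquad
\begin{pmatrix}x&u&0\\v&y&v\end{pmatrix}\quad(x,y,u,v>0,\ xy>uv).
\]
The image of the first has the minors $\pm f(0)(f(x)-f(0))$. So either $f$ is constant or $f(0)=0$; assume the latter. The image of the second then has the minors $f(x)f(y)-f(u)f(v)$ and $f(u)f(v)$. If the first of these were negative, the second would be positive. So \eqref{ineq} holds, and $f(x)=cx^\alpha$ for $x>0$ with $c,\alpha\geq0$. This proves (c).

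In case (d), $f$ also preserves the $3\times4$ SR matrices. Let $c>0$. By Lemma~\ref{opposite}, $\alpha\in\{0,1\}$. To exclude $\alpha=0$, append the column $(0,0,1)^{\mathsf T}$ to the matrix $B$ in \eqref{eB}. Each new minor is zero, one, or a minor of $B$, so the result is totally non-negative. Its image under $c\sgn$ has the minor $-c^3$ on the first three columns and $c^3$ on the last three, and hence is not SR.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
A totally positive $2\times3$ matrix has the form $(a_jx_j^{i-1})$ with $a_j>0$ and $0<x_1<x_2<x_3$. It thus extends to a rescaled $m\times n$ Vandermonde matrix. So $f$ maps it to an SSR matrix, and by Remark~\ref{basic}(ii) so does $1/f$. Taking all $a_j=1$ shows that $f$ is strictly monotone on every three-point subset of $(0,\infty)$, and therefore on $(0,\infty)$. Let $h$ be whichever of $f$ and $1/f$ is increasing. For positive $x,y,u,v$ with $xy>uv$, the matrix
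\[
\begin{pmatrix}x&u&u\\v&y&2y\end{pmatrix}
\]
is totally positive. Its image under $h$ has the positive minor $h(u)(h(2y)-h(y))$, so $h(x)h(y)>h(u)h(v)$. By Lemma~\ref{power} applied to $h$, we get $f(x)=cx^\alpha$ for $x>0$, with $c>0$ and $\alpha\neq0$. This proves (c).

Now let $d\geq3$ and suppose $\alpha\neq1$. If $n\geq4$, pad the matrix of Lemma~\ref{opposite} to size $m\times n$; its entries remain positive. By Theorem~\ref{density} and continuity, there is an SSR matrix nearby whose image under $f$ still has $3\times3$ minors of both signs, a contradiction.

If $m=n=3$, let $W:=U^{\circ(1/\alpha)}$ with $t>0$ small. By Lemma~\ref{test} and Remark~\ref{basic}(ii), its $2\times2$ minors share one strict sign. Since $1/\alpha\neq0,1$, the expansion \eqref{eUV} gives $\det W\neq0$. So $W$ is SSR, whereas $f[W]=cU$ is singular. This contradiction proves (d).
\end{proof}

\end{document}
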